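\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}

\title[Widths of Schwarzschild--AdS quasinormal modes]
{Quasinormal modes for Schwarzschild--AdS black holes: sharp widths and completeness near the real axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all high frequency quasinormal modes of a massive scalar field on Schwarzschild--anti-de Sitter spacetime in a sector around the real axis. Their imaginary parts obey one asymptotic formula, uniformly from the bottom of the potential well to beyond the top of the barrier. We deduce the optimal resonance-free region and a Weyl law, and prove in every dimension the power law for the real parts conjectured by Dias, Horowitz, Marolf and Santos.
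\end{abstract}

\maketitle

\section{Introduction}

Waves outside a Schwarzschild--AdS black hole can be trapped between the conformal boundary and the photon sphere, and then reach the horizon only by tunneling. The resulting long-lived quasinormal modes were predicted by Festuccia--Liu \cite{FL} and studied numerically in \cite{BCP}, \cite{DHMS}. Gannot \cite{G1} proved that they exist. For large angular momentum $\ell$, and energies a fixed distance below the top of the barrier, he found modes with imaginary part $O(e^{-\ell/C})$ for an unspecified $C$, and he expanded the real parts of the lowest ones in powers of $\ell^{-1/2}$. Existence was extended to Kerr--AdS in \cite{G2}, using the quasimodes of Holzegel--Smulevici \cite{HS}. The passage from quasimodes to resonances used in these papers bounds the widths only from above. Here we compute the widths, remove the restriction on the energy, and show that there are no other modes near the real axis.

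Let $d\ge3$ and $\mu>0$. The metric is $-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2_{d-1}$ with $f=r^2+1-\mu r^{2-d}$. Put
\[
x=1/r,\qquad F(x)=1+x^2-\mu x^d,\qquad z=\int_0^x\frac{dx'}{F(x')},\qquad V(z)=F(x),
\]
so that $z=0$ is the conformal boundary and $z=\infty$ is the horizon. A Klein--Gordon field $r^{(1-d)/2}e^{-i\omega t}Y_\ell\,u(z)$ of mass-squared $\nu^2-d^2/4$ satisfies
\begin{equation}\label{ode}
u''=(Q+U)u,\qquad Q=p^2V-\omega^2,\qquad p=\ell-1+d/2,
\end{equation}
where $U$, given in \eqref{U}, does not depend on $\ell$. We allow any $\nu>-1$, and require $u$ to be a multiple of the solution
\[
\phi=z^{1/2+\nu}(1+O(z^2))+\varkappa\, z^{1/2-\nu}(1+O(z^2)).
\]
Here $\varkappa\in\mathbb R$ is fixed, and $\varkappa=0$ unless $-1<\nu<0$. The case $\nu>0$ is the Dirichlet problem of \cite{G1}, the case $\nu=0$ is the Breitenlohner--Freedman bound, and $\nu<0$ gives the Neumann and Robin conditions. A \emph{quasinormal frequency} (QNF) is an $\omega$ for which $\phi$ is a multiple of $e^{i\omega z}(1+o(1))$ in the precise sense of Section \ref{s:qnf}. By symmetry we take $\Re\omega>0$, and we always write
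\[
\omega=\sigma-i\tau,\qquad E=\omega^2/p^2 .
\]

The potential $V$ increases from $1$ to its maximum $E_*=1+\frac{d-2}{d}(\frac2{\mu d})^{2/(d-2)}$, attained at $z_*$, and then decreases to $0$. Set $\sigma_*=pE_*^{1/2}$ and $\Lambda=((d-2)E_*)^{1/2}$. For $1<E<E_*$ let $z_A<z_B$ solve $V=E$, and define
\[
A=\int_0^{z_A}\sqrt{E-V}\,dz,\qquad B=\int_{z_A}^{z_B}\sqrt{V-E}\,dz,\qquad T=\int_0^{z_A}\frac{dz}{\sqrt{1-V/E}} .
\]
Note that $T=\partial_\omega(pA)$. With $\beta=pB/\pi$, let
\begin{equation}\label{Psi}
\Psi(\omega)=pA+\frac1{2i}\log\frac{e^{\pi\beta/2}\,\Gamma(\frac12+i\beta)}{\sqrt{2\pi}\,(\beta/e)^{i\beta}},
\end{equation}
where the logarithm tends to $0$ as $\beta\to+\infty$. Both $\beta$ and $\Psi$ continue analytically through $E=E_*$ (Section \ref{s:normal}), and for real $\omega$
\begin{equation}\label{ImPsi}
\Im\Psi=\tfrac14\log(1+e^{-2\pi\beta}).
\end{equation}
Finally, set
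\[
N_n=n+\frac{1+\nu}2,\qquad g_n=\frac{2\pi\,(N_n/e)^{2N_n}}{n!\,\Gamma(n+1+\nu)},\qquad \eps=p^{-1/2}+|\varkappa|p^{\nu}.
\]
By Stirling's formula, $g_n=1+O(1/n)$.

\begin{maintheo}
There are $\delta,\theta,R,\ell_0>0$ with the following properties.

\smallskip\noindent
{\rm(a)} Let $\ell\ge\ell_0$. For $p+\frac{1+\nu}2\le\sigma\le\sigma_*+\delta p$ there is a least $\tau^\flat(\sigma)>0$ such that $\Psi(\sigma-i\tau^\flat(\sigma))$ is real, and $\Psi$ increases along this arc. Let $\omega^\flat_{n,\ell}$, $0\le n\le n(\ell)$, be the points of the arc where $\Psi=\pi N_n$. There are distinct simple QNFs $\omega_{n,\ell}$ such that, uniformly in $n$,
\begin{equation}\label{main}
\Re\omega_{n,\ell}=\Re\omega^\flat_{n,\ell}+O(\eps),\qquad
\Im\omega_{n,\ell}=g_n\,\Im\omega^\flat_{n,\ell}\,\bigl(1+O(\eps\log p)\bigr).
\end{equation}

\noindent
{\rm(b)} Every QNF, of any angular momentum, with $|\omega|>R$ and $|\arg\omega|<\theta$ is one of the $\omega_{n,\ell}$.

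\smallskip\noindent
{\rm(c)} Write $\omega_{n,\ell}=\sigma-i\tau$. If $\sigma^2/p^2$ stays a fixed distance below $E_*$, then, with $A,B,T$ evaluated at $\sigma^2/p^2$,
\begin{equation}\label{gamow}
pA=\pi N_n+O(\eps),\qquad \tau=g_n\,\frac{e^{-2pB}}{4T}\,(1+O(\eps)).
\end{equation}
If $|\sigma-\sigma_*|\le p^{1/3}$, then
\begin{equation}\label{top}
\tau=\frac{\Lambda\log\bigl(1+e^{2\pi(\sigma-\sigma_*)/\Lambda}\bigr)}{2\log\bigl(p/(1+|\sigma-\sigma_*|)\bigr)}\,\bigl(1+O(1/\log p)\bigr).
\end{equation}

\noindent
{\rm(d)} Let $K=(4/\mu)^{2/(d-2)}$ and
\[
B_0=\int_0^{\mu^{-1/(d-2)}}\frac{x\sqrt{1-\mu x^{d-2}}}{1+x^2-\mu x^d}\,dx .
\]
For fixed $n$ and $\ell\to\infty$,
\begin{equation}\label{low}
\tau=\frac{(K\sigma)^{2n+1+\nu}}{n!\,\Gamma(n+1+\nu)}\,e^{-2B_0\sigma}\,(1+o(1)).
\end{equation}
If also $\varkappa=0$, then
\begin{equation}\label{shift}
\sigma=\ell+2n+\nu+\tfrac d2-\mu\,\alpha_n\,\ell^{-(d-2)/2}\bigl(1+O(\ell^{-1/2})\bigr),
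\end{equation}
where $\alpha_n=\frac{n!}{2\Gamma(n+1+\nu)}\int_0^\infty s^{\nu+d/2}e^{-s}L_n^{(\nu)}(s)^2\,ds>0$ and $L_n^{(\nu)}$ is the Laguerre polynomial.
\end{maintheo}

The exponent in \eqref{shift} was conjectured in \cite{DHMS}. It was proved in \cite{G1} for $d=3,4$; for $d\ge5$ that paper shows that the coefficients of $\ell^{-1/2}$ and $\ell^{-1}$ vanish.

\begin{maincor}
As $\sigma-i\tau$ ranges over all QNFs,
\[
\liminf_{\sigma\to\infty}\ \tau\,\sigma^{-1-\nu}e^{2B_0\sigma}=\frac{K^{1+\nu}}{\Gamma(1+\nu)}.
\]
For each $\tau_0>0$ and each large fixed $R_0$, the number of QNFs with $R_0<\sigma\le s$ and $\tau\le\tau_0$, counted with the multiplicity of the spherical harmonics, is
\[
\frac{2s^d}{\pi(d-2)!}\int_0^1t^{d-1}A\bigl(\min(t^{-2},E_*)\bigr)\,dt+O(s^{d-1}\log^2s).
\]
\end{maincor}

The proof compares \eqref{ode} with a radial harmonic oscillator in the well, and with an inverted one at the top of the barrier. The exponentially small widths are far below the errors of either comparison. We recover them from the exact value of the Wronskian of the ingoing solution with its conjugate, which is conservation of flux.

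Several of the formulas have formal predecessors, and the tools are classical. With $g_n$ replaced by $1$, \eqref{gamow} is the type of rule derived by WKB methods in \cite{FL}; see also \cite{BCP}. The phase \eqref{Psi} is of the kind introduced by Connor \cite{Co}, and $g_n$ is the radial analogue of Furry's factor \cite{Fu}. The shift \eqref{shift} is known from formal perturbation theory and the conformal bootstrap \cite{KNP}, \cite{DZ}. Comparison equations with error bounds follow Olver \cite{O1}, \cite{O2}. For nonsingular potentials, widths of shape resonances were computed by Helffer--Sj\"ostrand \cite{HeSj}, and barrier tops were treated by Ramond \cite{Ra} and Fujii\'e--Ramond \cite{FR}. Modes in a sector were described for Schwarzschild and Schwarzschild--de Sitter by Hitrik--Zworski \cite{HZ}. High frequency quasimodes on Schwarzschild--AdS also drive the nonlinear instability found by Kehle--Moschidis \cite{KM}. We make no claim about bounded frequencies, about modes outside the sector, or about rotating black holes.

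\section{The radial equation}

Constants $C,c$ are positive and independent of $\ell,n,\omega$. We write $W(u,v)=uv'-u'v$. Standard formulas for special functions are taken from \cite[Chapters 5, 10, 12, 13]{DLMF}.

\subsection{The effective potential}
Separation of variables \cite[Section 2]{G1} gives \eqref{ode} with
\begin{equation}\label{U}
U=F(x)\Bigl(\frac{\nu^2-1/4}{x^2}-\frac14+\frac{\mu(d-1)^2}4x^{d-2}\Bigr).
\end{equation}
Since $x=z+O(z^3)$, the functions $V$ and $U-(\nu^2-\frac14)z^{-2}$ are holomorphic near $[0,\infty)$, and $V=1+z^2+O(z^3)$. The only critical point of $V$ in $(0,\infty)$ is $z_*$, and $V''(z_*)=-2(d-2)E_*^2$. Let $\gamma>0$ be the value of $f'$ at the horizon. For large $\Re z$, both $V$ and $U$ are convergent power series in $e^{-\gamma z}$ without constant term, and $V\sim ce^{-\gamma z}$. Fix $X>z_*+1$ such that this holds, with $|V|\le1/10$, on $\Re z\ge X$.

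\subsection{Quasinormal frequencies}\label{s:qnf}
If $P$ is bounded, the equation $u''=((\nu^2-\frac14)z^{-2}+P)u$ has the solution $z^{1/2+\nu}g$, where
\begin{equation}\label{volt}
g(z)=1+\int_0^zs^{-1-2\nu}\int_0^st^{1+2\nu}P(t)g(t)\,dt\,ds .
\end{equation}
Iteration shows that, as long as $z^2\sup|P|$ is bounded, changing $P$ by $P_1$ changes $g$ and $zg'$ by $O(z^2\sup|P_1|)$. Using \eqref{volt} for $\nu$, and for $-\nu$ when $\varkappa\ne0$, defines $\phi$. It is entire in $\omega$ and real for real $\omega$.

In the variable $e^{-\gamma z}$ the horizon is a regular singular point. For $\Re\omega>0$ there is therefore a solution $u_+$, unique up to a factor, which is $e^{i\omega z}$ times a power series in $e^{-\gamma z}$. The QNFs are the zeros of $W(\phi,u_+)$, and \emph{simple} means a simple zero. Since $\Im(\bar\phi\phi')\to0$ at $z=0$,
\begin{equation}\label{flux}
\Im(\bar\phi\phi')(z)=2\sigma\tau\int_0^z|\phi|^2 .
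\end{equation}
Letting $z\to\infty$ shows that every QNF with $\sigma>0$ has $\tau>0$.

\subsection{Two comparison lemmas}
Consider any equation $u''=(Q+U)u$ on a complex path avoiding the zeros of $Q$. Fix branches of $Q^{1/4}$ and $\xi=\int Q^{1/2}dz$, and put
\[
Y[u]=\Bigl(Q^{1/4}u,\ \frac d{d\xi}(Q^{1/4}u)\Bigr),\qquad
\cV=\int\bigl|UQ^{-1/2}-Q^{-1/4}(Q^{-1/4})''\bigr|\,|dz| .
\]
We write $u\simeq aQ^{-1/4}e^{\pm\xi}$ at a point, \emph{with error} $\eta$, if there
\[
Y[u]=ae^{\pm\xi}\bigl((1,\pm1)+O(\eta)\bigr).
\]
Note that $W(u,v)=\det(Y[u],Y[v])$. If two solutions have such forms at one point, with opposite signs, their Wronskian is therefore that of the two WKB expressions times $1+O(\eta)$. All of this is invariant under the substitution $z=Z(\zeta)$, $u=\dot Z^{1/2}w$, which replaces $Q$ by $\dot Z^2Q$ and $U$ by $\dot Z^2U+\dot Z^{1/2}(\dot Z^{-1/2})''$. A path is \emph{progressive} if $\Re\xi$ is monotone on it.

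\begin{lem}\label{l:wkb}
On a progressive path with $\cV\le C$,
\[
|Y[u](z)|\le Ce^{|\Re\xi(z)-\Re\xi(z')|}\,|Y[u](z')| .
\]
A relation $u\simeq aQ^{-1/4}e^{\pm\xi}$ with error $\eta\le1$ propagates, with error $\eta+\cV$, in the direction in which $|e^{\pm\xi}|$ increases.
\end{lem}

\begin{proof}
We have $dY/d\xi=\left(\begin{smallmatrix}0&1\\1+g&0\end{smallmatrix}\right)Y$ with $\int|g||d\xi|=\cV$. For $g=0$ the propagator has norm $e^{|\Re\xi(z)-\Re\xi(z')|}$. Apply Duhamel's formula and Gronwall's inequality.
\end{proof}

For $\lambda\in\mathbb C$ and $y\ge0$, set $\langle\lambda\rangle=1+|\lambda|$ and
\begin{gather*}
\rho=\bigl(|y^2-\lambda|+\langle\lambda\rangle^{1/3}\bigr)^{1/2},\qquad G(y)=\int_0^y\bigl|\Re\sqrt{s^2-\lambda}\bigr|\,ds,\\
\|w\|_y=\rho^{1/2}|w(y)|+\rho^{-1/2}|w'(y)| .
\end{gather*}

\begin{lem}\label{l:osc}
Let $w_j''=(y^2-\lambda+q_j)w_j$ on an interval $I\subset[0,\infty)$, with $\int_I|q_j|/\rho\le C$ for $j=1,2$. Then, uniformly in $\lambda\in\mathbb C$ and $y,y'\in I$,
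\begin{align*}
\|w_1\|_y&\le Ce^{|G(y)-G(y')|}\|w_1\|_{y'},\\
\|w_1-w_2\|_y&\le Ce^{|G(y)-G(y')|}\Bigl(\|w_1-w_2\|_{y'}+\|w_1\|_{y'}\int_I\frac{|q_1-q_2|}\rho\Bigr).
\end{align*}
\end{lem}

\begin{proof}
First let $q_1=0$. The set where $|y^2-\lambda|\le\langle\lambda\rangle^{1/3}$ is empty or an interval of length $O(\langle\lambda\rangle^{-1/6})$. On it $\rho\asymp\langle\lambda\rangle^{1/6}$, so Gronwall's inequality bounds the propagator. The at most two remaining intervals are progressive for $Q=y^2-\lambda$. On them $|Y[w]|\asymp\|w\|_y$ and
\[
\cV\le C\int\bigl(y^2|Q|^{-5/2}+|Q|^{-3/2}\bigr)dy\le C,
\]
so Lemma \ref{l:wkb} applies. This proves the first bound when $q_1=0$. Since $G$ is monotone, the general statements follow by Duhamel's formula and Gronwall's inequality.
\end{proof}

\subsection{The conformal boundary}
Let $k=(\omega^2-p^2V)^{1/2}$ and $k_0=k(0)$.

\begin{lem}\label{l:bessel}
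Suppose that $|\omega|$ is large, $p\le C|\omega|$, $|k_0|\asymp|\omega|$ and $|\arg k_0|\le\pi/4$. If $|z|=|\omega|^{-1/2}$ and $c\le\pm\arg(k_0z)\le\pi/2$, then
\[
\phi\simeq C_0\,k^{-1/2}\exp\Bigl(\mp i\Bigl(\int_0^zk\,dz-\frac{\pi\nu}2-\frac\pi4\Bigr)\Bigr)
\]
with error $|\omega|^{-1/2}+|\varkappa||\omega|^{2\nu}$, where $C_0=(2\pi)^{-1/2}\Gamma(1+\nu)(2/k_0)^\nu$.
\end{lem}

\begin{proof}
On the segment from $0$ to $z$, in the variable $s=k_0z$, the equation is
\[
u_{ss}=\bigl(-1+(\nu^2-\tfrac14)s^{-2}+O(|\omega|^{-1})\bigr)u,\qquad |s|\le C|\omega|^{1/2}.
\]
Compare with $\Gamma(1+\nu)(2/k_0)^\nu z^{1/2}J_\nu(k_0z)$, using \eqref{volt} for $|s|\le1$ and Duhamel's formula with the propagator bound $Ce^{|\Im(s-s')|}$ for $|s|\ge1$. The perturbation costs $O(|\omega|^{-1/2})$, and the term with $\varkappa$ has relative size $O(|\varkappa||k_0|^{2\nu})$. Conclude with Hankel's expansion of $J_\nu$, noting that $\int_0^zk=k_0z+O(|\omega|^{-1/2})$ and $k/k_0=1+O(|\omega|^{-1})$.
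\end{proof}

\section{Regions free of quasinormal modes}

In this section and the next, $\delta'>0$ is arbitrary and constants may depend on it. We assume that $|\arg\omega|\le\theta$ and $|\omega|\ge R$, with $\theta$ small and $R$ large depending on $\delta'$.

\subsection{Above the barrier}

\begin{prop}\label{p:above}
There is no QNF with $\Re E\ge E_*+\delta'$.
\end{prop}

\begin{proof}
Follow the path $z(s)=s+i\eta(e^{Ls}-1)$ for $0\le s\le X$, and then the ray of direction $e^{i\pi/4}$. On the first part $|k|\asymp|\omega|$ and $|\arg k|\le C(\theta+\Im z)$. If $\eta$ is small depending on $L$, we also have $\arg z'(s)\ge\frac12L(\eta+\Im z)$. Choose $L$ large, then $\eta$ small, then $\theta$ small. Then $c\le\arg(k\,dz)\le\pi/2$ on the whole path, which is thus progressive.

On the part with $|z|\ge|\omega|^{-1/2}$ we have $\cV=O(|\omega|^{-1/2})$, the main contribution being $\int|\omega|^{-1}|z|^{-2}|dz|$. By Lemma \ref{l:wkb}, the form $u_+\simeq ak^{-1/2}e^{i\int k}$ propagates from infinity down to $|z|=|\omega|^{-1/2}$. There $\phi$ has the opposite form, by Lemma \ref{l:bessel}. Hence $W(\phi,u_+)\ne0$.
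\end{proof}

\subsection{Below the barrier}
When $\Re E\le E_*$, the condition $|\omega|\ge R$ forces $p$ to be large.

\begin{lem}\label{l:jost}
Let $\Re E\le E_*-\delta'$. After normalizing $u_+$, on a fixed disc about $z_*$ we have
\begin{equation}\label{jost}
u_+\simeq Q^{-1/4}e^{-\xi},\qquad \Re Q^{1/2}>0,
\end{equation}
with error $|\omega|^{-1}$. If $\Re E\ge1/2$, we may take $\xi=\int_{z_B}^zQ^{1/2}$, with $u_+$ holomorphic in $\omega$ and $W(u_+,\bar u_+)=-2i$ for real $\omega$.
\end{lem}

\begin{proof}
Choose $X_E\ge X$ with $V(X_E)\asymp|E|$ and $|V|\le|E|/10$ on $\Re z\ge X_E$. Fix a small $\eta>0$. From a point within $\eta/10$ of $z_*$, go straight to $z_*+\eta+i\eta$, then horizontally to $X_E+i\eta$, and then to infinity in the direction $e^{i\pi/4}$.

On the first piece $\Re(V-E)\ge\delta'/2$ and $\arg Q$ is small. On the second, Taylor's formula gives
\[
\Im V(s+i\eta)=\eta V'(s)+O(\eta^3V(s))\le-c|V|,
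\]
and $|V|\ge c|E|$. For small $\theta$ it follows that $\arg Q\in(-\pi,0)$ and $|Q|\asymp p^2|V|$ there. On the third piece $|\arg Q+\pi|\le1/5$. So $\Re\xi$ increases along the path. Since $U,V',V''=O(|V|)$, we have
\[
\cV\le\frac Cp\int\frac{|V|\,|dz|}{(|V|+|E|)^{3/2}}\le\frac C{|\omega|}.
\]
Normalize $u_+$ by $Q^{1/4}e^\xi u_+\to1$ at infinity and apply Lemma \ref{l:wkb}. For the last statement, note that on the third piece $Q^{-1/4}e^{-\xi}=e^{i\pi/4}k^{-1/2}\exp(i\int_{z_B}^zk)$.
\end{proof}

\begin{prop}\label{p:below}
There are $c_0,C>0$ such that every QNF with $\Re E\le E_*-\delta'$ satisfies $\Re E\ge1+c_0/p$ and $0<\tau\le C/p$.
\end{prop}

\begin{proof}
At a QNF, $\phi'(z_*)=-m\phi(z_*)$ with $m=Q(z_*)^{1/2}(1+O(|\omega|^{-1}))$, by \eqref{jost}.

Suppose that $\Re E<1+c_0/p$. Write $\phi=\chi g$ with $\chi=z^{1/2+\nu}e^{-\kappa pz^2/2}$. Here $\kappa>0$ is so small that $V-1\ge\kappa^2z^2$ on $[0,z_*]$ and $\Re m\ge2\kappa pz_*$. Then $(\chi^2g')'=(Q+U-\chi''/\chi)\chi^2g$, and
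\[
\chi''/\chi=(\nu^2-\tfrac14)z^{-2}+\kappa^2p^2z^2-2\kappa(1+\nu)p .
\]
If $c_0\le\kappa(1+\nu)$, then $\Re(Q+U-\chi''/\chi)\ge cp$ on $(0,z_*]$. Multiplying by $\bar g$ and integrating,
\[
I:=\int_0^{z_*}\chi^2\bigl(|g'|^2+cp|g|^2\bigr)\le\Bigl[\Re(\chi^2g'\bar g)\Bigr]_0^{z_*}\le2|\nu\varkappa| .
\]
Indeed, the term at $z_*$ is negative, while $g\to1$ and $\chi^2g'\to-2\nu\varkappa$ at $0$. This is a contradiction if $\varkappa=0$. Otherwise $\nu<0$. Cauchy--Schwarz then gives $|g(z)-1|^2\le Cp^\nu I$ for $z\le p^{-1/2}$, and $|g(z)|^2\le Cp^\nu I$ for some $z\in[\frac12p^{-1/2},p^{-1/2}]$. So $I\ge cp^{-\nu}$, which is impossible for large $p$.

Thus $|\omega|\asymp p$. Apply Cauchy's estimate in $z$ to $Q^{1/4}e^\xi u_+=1+O(1/p)$. As $Q'(z_*)=0$, we obtain $m=Q(z_*)^{1/2}+O(1/p)$, and hence $\Im m\ge c\tau-C/p$. But $\Im m<0$ by \eqref{flux}.
\end{proof}

\section{Modes in the potential well}

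\subsection{Reduction to the model operator}
For $1<E_0\le E_*-\delta'$, put $a_0=(E_0-1)^{1/2}$ and $a^2=4A(E)/\pi$.

\begin{lem}\label{l:well}
For $|E-E_0|\le ca_0^2$ there are $\zeta_1=\zeta_1(E_0)\in[|a|+c,C]$ and a function $Z(\zeta,E)$, holomorphic in $E$ and in $\zeta$ near $[0,\zeta_1]$, and real for real arguments, such that
\[
\int_{z_A}^{Z}\sqrt{V-E}\,dz=\int_a^\zeta\sqrt{s^2-a^2}\,ds,\qquad Z(0)=\ddot Z(0)=0 .
\]
Moreover $a^2=E-1+O(a_0^3)$, and on $[0,\zeta_1]$ we have $|\dot Z|\asymp1$, $\dot Z=1+O(\zeta+a_0)$ and
\[
\psi:=\dot Z^2U(Z)+\dot Z^{1/2}(\dot Z^{-1/2})''-(\nu^2-\tfrac14)\zeta^{-2}=O\bigl((\zeta+a_0)^{-1}\bigr).
\]
If $|E-E_0|\le C/p$, then \eqref{jost} holds at $Z(\zeta_1)$ with error $1/p$.
\end{lem}

\begin{proof}
Suppose first that $a_0\ge\delta_1$, for any fixed $\delta_1>0$. The functions
\[
\Xi(z)=\Bigl(\frac32\int_{z_A}^z\sqrt{V-E}\Bigr)^{2/3},\qquad \Xi_0(\zeta)=\Bigl(\frac32\int_a^\zeta\sqrt{s^2-a^2}\Bigr)^{2/3}
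\]
are jointly holomorphic in their argument and $E$, near $[0,z_*]$ and $[0,\infty)$ respectively. They have positive derivative for real arguments. Put $Z=\Xi^{-1}\circ\Xi_0$, and define $\zeta_1$ by $Z(\zeta_1,E_0)=z_*$. The choice of $a$ gives $Z(0)=0$. Differentiating $\dot Z^2(V(Z)-E)=\zeta^2-a^2$ at $0$ gives $\ddot Z(0)=0$, so $\psi$ is holomorphic at $0$. The bounds follow by compactness.

Now let $a_0<\delta_1$. Apply the same construction, near $[0,5]$, to the potential
\[
a_0^{-2}\bigl(V(a_0s)-1\bigr)=s^2+O(a_0)
\]
at energy $(E-1)/a_0^2$. The result depends holomorphically on $a_0$, and is the identity at $a_0=0$. Scaling back, $a^2=E-1+O(a_0^3)$, and $\dot Z=1+O(a_0)$ and $\psi=O(a_0^{-1})$ for $\zeta/a_0$ near $[0,5]$.

For $3a_0\le|\zeta|\le2\zeta_1$ in a thin sector about the positive axis, the two integrals in the statement, both taken up to $\zeta$, differ by $O(|\zeta|^3)$. Their derivatives have size $\asymp|\zeta|$. If $\zeta_1$ is a small constant, Rouch\'e's theorem gives a locally unique solution $Z=\zeta+O(|\zeta|^2)$, which continues the previous one. Cauchy's estimates then bound $\dot Z$ and $\psi$ on $[4a_0,\zeta_1]$. Take $\delta_1$ much smaller than $\zeta_1$. Finally, Lemma \ref{l:wkb} propagates \eqref{jost} along the real axis from $z_*$ to $2\zeta_1$, and from there straight to $Z(\zeta_1)$.
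\end{proof}

\subsection{Frequencies and widths}\label{s:well}
Put $N(\omega)=pA(E)/\pi$, so that $N'=T/\pi\asymp1$.

\begin{prop}\label{p:well}
Let $p$ be large. If $N(\sigma_0)=N_n$ and $\sigma_0^2/p^2\le E_*-\delta'$, there is exactly one QNF within a fixed small distance of $\sigma_0$. It is simple, equals $\sigma_0+O(\eps)$, and satisfies \eqref{gamow}. Every QNF with $|\arg\omega|\le\theta$, $|\omega|\ge R$ and $\Re E\le E_*-2\delta'$ arises in this way.
\end{prop}

\begin{proof}
Decreasing $c_0$, we may assume that $p(E-1)\ge c_0$ whenever $N\ge N_0/4$. Let $\sigma_0>0$ be any number with $E_0=\sigma_0^2/p^2\in[1+c_0/p,E_*-\delta']$. We work in the disc $|\omega-\sigma_0|\le c_1$, with $c_1$ so small that Lemma \ref{l:well} applies.

\emph{The model.} Set $y=p^{1/2}\zeta$, $y_1=p^{1/2}\zeta_1$ and $\lambda=pa^2=4N$. Then $\Re\lambda\ge c$ and $|\Im\lambda|\le C$. The function $w=\dot Z^{-1/2}u(Z)$ solves
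\[
w''=\Bigl(y^2-\lambda+\frac{\nu^2-1/4}{y^2}+q\Bigr)w,\qquad |q|\le\frac{Cp^{-1/2}}{y+|\lambda|^{1/2}} .
\]
For $q=0$, and with $\mathrm U$ denoting Tricomi's function, we have the solutions
\begin{align*}
M&=N^{\nu/2}\,y^{1/2+\nu}e^{-y^2/2}\,{}_1F_1(N_0-N,1+\nu,y^2),\\
D&=(e/N)^N\,y^{1/2+\nu}e^{-y^2/2}\,\mathrm U(N_0-N,1+\nu,y^2).
\end{align*}
Their Wronskian is
\[
\Delta(N)=W(M,D)=-\frac{2\Gamma(1+\nu)N^{\nu/2}(e/N)^N}{\Gamma(N_0-N)} .
\]
By the reflection formula and Stirling's formula, $|\Delta(N)|$ is comparable to the distance from $N$ to $\{N_n:n\ge0\}$, in the range considered. At $N=N_n$ we have
\[
D=b_nM,\qquad b_n=(-1)^n\frac{\Gamma(n+1+\nu)}{\Gamma(1+\nu)}\Bigl(\frac e{N_n}\Bigr)^{N_n}N_n^{-\nu/2}.
\]
Since $(1/\Gamma)'(-n)=(-1)^nn!$, we obtain
\begin{equation}\label{furry}
b_n\,\Delta'(N_n)=2\,n!\,\Gamma(n+1+\nu)(e/N_n)^{2N_n}=4\pi/g_n .
\end{equation}
In particular $|b_n|\asymp1$.

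\emph{Comparison.} As $y\to\infty$, we have $\mathrm U(\alpha,1+\nu,y^2)\sim y^{-2\alpha}$ and
\begin{equation}\label{action}
\int_{\sqrt\lambda}^y\sqrt{s^2-\lambda}\,ds=\frac{y^2}2-\frac\lambda2\log y-\frac\lambda4\log\frac{4e}\lambda+o(1).
\end{equation}
By Lemma \ref{l:wkb}, $D\simeq(y^2-\lambda)^{-1/4}\exp(-\int_{\sqrt\lambda}^y\sqrt{s^2-\lambda}\,ds)$ at $y_1$, with error $1/p$. By Lemma \ref{l:well}, the same holds for
\[
\hat w=p^{1/4}e^{-\pi\beta}\dot Z^{-1/2}u_+(Z).
\]
The real part of the integral is $G(y_1)+O(1)$, because $\Im\lambda$ is bounded. Let $y_0=c\langle\lambda(\sigma_0)\rangle^{-1/2}$ with $c$ small. Then
\[
\int_{y_0}^{y_1}\frac{dy}{y^2\rho}\le C,\qquad \int_{y_0}^{y_1}\frac{|q|}\rho\,dy\le Cp^{-1/2}.
\]
Lemma \ref{l:osc} now gives
\begin{equation}\label{decay}
\|D\|_y\le Ce^{-G(y)},\qquad \|\hat w-D\|_y\le Cp^{-1/2}e^{-G(y)},\qquad y_0\le y\le y_1 .
\end{equation}
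Let $\hat\phi$ be the multiple of $\dot Z^{-1/2}\phi(Z)$ in which $y^{1/2+\nu}$ has coefficient $N^{\nu/2}$. The term with $\varkappa$ has relative size $O(|\varkappa|p^\nu)$ for $y\le y_0$. Hence \eqref{volt} gives $\|M\|_{y_0}\asymp1$ and $\|\hat\phi-M\|_{y_0}=O(\eps)$. Evaluating at $y_0$,
\[
J(\omega):=W(\hat\phi,\hat w)=\Delta(N(\omega))+O(\eps).
\]
The function $J$ is a nonvanishing holomorphic multiple of $W(\phi,u_+)$. If $N(\sigma_0)=N_n$, Rouch\'e's theorem gives a unique zero in $|\omega-\sigma_0|\le c_1/2$. It is simple and lies within $O(\eps)$ of $\sigma_0$. Conversely, given a QNF as in the last assertion, Proposition \ref{p:below} lets us take $\sigma_0=\Re\omega$. Then $\Delta(N(\omega))=O(\eps)$, so $N(\omega)=N_n+O(\eps)$ for some $n$.

\emph{The width.} At the zero $\omega$ we have $\hat w=b\hat\phi$ for some $b$. Comparing Cauchy data at $y_0$, and using Cauchy's estimates in $N$, gives $b=b_n+O(\eps)$. For a function $g$ of $\omega$, write $g^*(\omega)=\overline{g(\bar\omega)}$. Then $\hat\phi^*=\hat\phi$. By Lemma \ref{l:jost} and analytic continuation, $W(\hat w,\hat w^*)=-2ie^{-2\pi\beta}$ exactly. Therefore
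\[
b\,J^*(\omega)=-2ie^{-2\pi\beta(\omega)} .
\]
On the other hand $J^*(\bar\omega)=0$. By Cauchy's estimates, $(J^*)'=\Delta'(N_n)T/\pi+O(\eps)$ on the segment $[\bar\omega,\omega]$. Hence
\[
J^*(\omega)=-2i\tau\,\Delta'(N_n)\,\frac T\pi\,(1+O(\eps)).
\]
With \eqref{furry} this gives $\tau=g_ne^{-2\pi\beta(\omega)}(4T)^{-1}(1+O(\eps))$. Since $\Re\beta\asymp|\beta|\asymp p$ on the disc, $\tau$ is exponentially small. We may therefore replace $\beta(\omega)$ by $\beta(\sigma)$, which proves \eqref{gamow}.
\end{proof}

\section{Modes near the top of the barrier}

\subsection{Normal form}\label{s:normal}
The following reduction is classical; we include a proof.

\begin{lem}
There are holomorphic functions $\zeta(z,E)$ and $b(E)$ near $(z_*,E_*)$, real for real arguments, with $\partial_z\zeta>0$, $b(E_*)=0$ and $(\partial_z\zeta)^2(b-\zeta^2)=V-E$.
\end{lem}

\begin{proof}
Write $V=E_*-t^2$, $dz=\varrho(t)\,dt$ with $\varrho(0)>0$, and $h=E_*-E$. We first solve
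\[
\varrho=j+(h-t^2)\partial_tg-3tg
\]
for holomorphic $j(h)$ and $g(t,h)$. For small $t_0$, use the norms $\sum|\varrho_k|t_0^k$ and $|j|+\sum(k+3)|g_k|t_0^{k+1}$ on Taylor coefficients. At $h=0$ the map $(j,g)\mapsto\varrho$ is an isometric isomorphism, and $h\partial_t$ has norm at most $|h|t_0^{-2}$. So a Neumann series gives the solution, with $j(0)=\varrho(0)$. It satisfies
\[
\sqrt{h-t^2}\,\varrho\,dt=j\sqrt{h-t^2}\,dt+d\bigl((h-t^2)^{3/2}g\bigr).
\]
Put $b=jh$ and $\zeta=j^{1/2}(t+(h-t^2)v)$. The right side equals $\sqrt{b-\zeta^2}\,d\zeta$ provided that
\[
v\int_0^1\sqrt{1-2tsv-s^2v^2(h-t^2)}\,ds=g/j .
\]
The implicit function theorem solves this for $v(t,h)$ near $t=h=0$.
\end{proof}

Integrating between the turning points gives $\beta=pb/2$. So $\beta$ is holomorphic near $\sigma_*$. From $\varrho(0)=(E_*\sqrt{d-2})^{-1}$ we get
\begin{equation}\label{beta}
\beta(\sigma_*)=0,\qquad \beta'(\omega)=-\Lambda^{-1}+O(|\omega-\sigma_*|/p).
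\end{equation}
For $|\zeta|^2>|b|$, let $S(\zeta)$ be the primitive of $\sqrt{\zeta^2-b}$ with $S=\frac12\zeta^2-\frac b2\log\zeta+o(1)$ at infinity. To the left of the turning points, the quantity
\[
\cA(E)=\int_0^z\sqrt{E-V}\,dz+S(-\zeta)
\]
does not depend on $z$. It is holomorphic near $E_*$ and real for real $E$. For $b>0$, \eqref{action} gives $A=\cA-\frac b4\log(4e/b)$. Hence
\begin{equation}\label{Psi2}
\Psi=p\cA-\frac\beta2\log(2p)+\frac1{2i}\log\frac{e^{\pi\beta/2}\,\Gamma(\frac12+i\beta)}{\sqrt{2\pi}} .
\end{equation}
This continues $\Psi$ to $\beta\notin i[\frac12,\infty)$. The identity $|\Gamma(\frac12+i\beta)|^2=\pi/\cosh\pi\beta$ gives \eqref{ImPsi}.

\subsection{The quantization condition}

\begin{prop}\label{p:X}
For $E$ in a fixed neighborhood of $E_*$ and large $p$, $W(\phi,u_+)$ is a nonvanishing holomorphic multiple of $\cX-1$, where
\begin{equation}\label{X}
\cX=e^{i\pi(1+\nu)-2ip\cA-\pi\beta/2}\,(2p)^{i\beta}\Bigl(\frac{\sqrt{2\pi}}{\Gamma(\frac12+i\beta)}+O\bigl(\eps\,|(e/i\beta)^{i\beta}|\bigr)\Bigr),
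\end{equation}
with the principal branch of the last power. The bracket is $O(|(e/i\beta)^{i\beta}|)$. For real $\omega$,
\begin{equation}\label{modX}
|\cX|^2=1+e^{-2\pi\beta}(1+O(1/p)).
\end{equation}
\end{prop}

\begin{proof}
Near $\zeta=0$, the function $w=(\partial_z\zeta)^{1/2}u$ solves $w''=(p^2(b-\zeta^2)+O(1))w$. We use the same letter for $\phi$ in either variable. Put
\[
f_\pm(\zeta)=(\zeta^2-b)^{-1/4}e^{\pm ipS(\zeta)},\qquad \zeta_j=r_0e^{i\pi(2j-1)/4}\quad(j=1,2,3),
\]
with $r_0$ small and fixed.

\emph{Paths.} At $E=E_*$, the map $\zeta$ extends conformally to a neighborhood of $[0,X+1]$, and $\Re\xi=\pm\frac p2\Im\zeta^2$. Thus $\Re\xi$ has nonzero derivative of constant sign on each of the following paths:
\begin{enumerate}
\item the segments $[\zeta_1,\zeta_2]$ and $[\zeta_2,\zeta_3]$;
\item the horizontal line from $\zeta_1$ to $\Re z=X$, followed by the ray of direction $e^{i\pi/4}$ in $z$;
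\item the paths from $z=0$ to $\zeta_2$ and to $\zeta_3$ that are straight in the variable $\zeta^2$.
\end{enumerate}
They avoid the turning point. By compactness they stay progressive, after a small adjustment, for $E$ near $E_*$. We have $\cV=O(1/p)$ on (1) and (2), and $\cV=O(p^{-1/2})$ on the part of (3) where $|z|\ge|\omega|^{-1/2}$.

\emph{Wronskians computed by WKB.} Let $w_1$ correspond to $u_+$, normalized at infinity by the continuation of $f_+$ along path (2). Then $w_1\simeq f_+(\zeta)$ at $\zeta_1$, with error $1/p$. Let $w_3\simeq f_+(-\zeta)$ at $\zeta_3$, with no error. Let $w_2=w_3^*$, where now $w^*(\zeta,\omega)=\overline{w(\bar\zeta,\bar\omega)}$. Then $w_2\simeq f_-(-\zeta)$ at $\zeta_2$. Continuation through the upper half-plane turns $f_+(\zeta)$ into $-ie^{\pi\beta}f_+(-\zeta)$. So Lemma \ref{l:wkb} on the paths (1) gives
\begin{equation}\label{W12}
W(w_1,w_2)=2pe^{\pi\beta}(1+O(1/p)),\qquad W(w_3,w_2)=2ip(1+O(1/p)).
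\end{equation}
Let $\vartheta=p\cA-\frac{\pi\nu}2-\frac\pi4$. By Lemma \ref{l:bessel} and the paths (3), $\phi\simeq C_1e^{-i\vartheta}f_+(-\zeta)$ at $\zeta_2$ and $\phi\simeq C_1e^{i\vartheta}f_-(-\zeta)$ at $\zeta_3$, with error $\eps$ and the same $C_1\ne0$. Thus
\begin{equation}\label{Wphi}
W(\phi,w_2)/W(\phi,w_3)=-e^{-2i\vartheta}(1+O(\eps)).
\end{equation}

\emph{The remaining Wronskian.} On the diagonal $\zeta=e^{i\pi/4}p^{-1/2}s$, $|s|\le s_1=r_0p^{1/2}$, the equation is
\[
w_{ss}=(s^2-\lambda+O(1/p))w,\qquad \lambda=-2i\beta,
\]
and we may assume $|\lambda|\le s_1^2/4$. Let $H(s)\sim s^{(\lambda-1)/2}e^{-s^2/2}$ be the decaying solution of the unperturbed equation. It is a parabolic cylinder function, and
\[
W(H(s),H(-s))=2^{1+i\beta}\sqrt{2\pi}/\Gamma(\tfrac12+i\beta).
\]
With $\kappa=(e^{i\pi/4}p^{-1/2})^{-1/2-i\beta}$, the functions $w_1/\kappa$ and $H$ have the same WKB form at $s_1$, with error $1/p$. Apply Lemma \ref{l:osc} on $[0,s_1]$, where $\int ds/\rho=O(\log p)$. Since
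\[
\int_0^s\sqrt{t^2-\lambda}\,dt=\frac{s^2}2-\frac\lambda2\log s-\frac\lambda4\log\frac{4e}{-\lambda}+o(1),
\]
we obtain
\[
\|H\|_0\le C|(2e/i\beta)^{i\beta/2}|,\qquad \|w_1/\kappa-H\|_0\le Cp^{-1}\log p\,|(2e/i\beta)^{i\beta/2}| .
\]
The same holds for $w_3(-s)$. Evaluating at $s=0$ and returning to $\zeta$,
\begin{equation}\label{W13}
W(w_1,w_3)=-2ip\,e^{\pi\beta/2}(2p)^{i\beta}\Bigl(\frac{\sqrt{2\pi}}{\Gamma(\frac12+i\beta)}+O\bigl(\eps|(e/i\beta)^{i\beta}|\bigr)\Bigr),
\end{equation}
and the bracket is $O(|(e/i\beta)^{i\beta}|)$.

\emph{Conclusion.} Any four solutions satisfy
\[
W(u_1,u_2)W(u_3,u_4)=W(u_1,u_3)W(u_2,u_4)-W(u_1,u_4)W(u_2,u_3).
\]
Applied to $(\phi,w_1,w_2,w_3)$, this gives the first assertion with
\[
\cX=\frac{W(\phi,w_2)\,W(w_1,w_3)}{W(\phi,w_3)\,W(w_1,w_2)} .
\]
Formula \eqref{X} follows from \eqref{W12}--\eqref{W13}. For real $\omega$ we have $|W(\phi,w_2)|=|W(\phi,w_3)|$, and $W(w_1,w_1^*)=-2ip$ exactly. The identity applied to $(w_1,w_1^*,w_3,w_2)$ then reads
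\[
|W(w_1,w_3)|^2-|W(w_1,w_2)|^2=4p^2(1+O(1/p)),
\]
which is \eqref{modX}.
\end{proof}

Put $\cL=\log(p/(1+|\omega-\sigma_*|))$.

\begin{prop}\label{p:top}
Let $\delta$ be small and $p$ large. For $|\sigma-\sigma_*|\le2\delta p$, the number $\tau^\flat(\sigma)$ exists, $\Psi$ increases along the arc at a rate $\asymp\cL$, and
\begin{equation}\label{tauflat}
\tau^\flat(\sigma)=\frac{\Lambda}{2\cL}\log\bigl(1+e^{-2\pi\beta(\sigma)}\bigr)\,(1+O(1/\cL)).
\end{equation}
To each point $\omega^\flat$ of the arc with $\Psi=\pi N_n$ and $|\Re\omega^\flat-\sigma_*|\le\delta p$ there corresponds a simple QNF with
\[
\sigma=\Re\omega^\flat+O(\eps),\qquad \tau=-\Im\omega^\flat\,(1+O(\eps)).
\]
These include all QNFs with $|\sigma-\sigma_*|\le\delta p/2$ and $\tau\le\delta p$.
\end{prop}

\begin{proof}
We work in $|\omega-\sigma_*|\le6\delta p$. There $\cL\ge\log(1/\delta)-C$ is large, and the constants below do not depend on $\delta$. Let
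\[
\cG=\{\tau\le\Lambda/4+|\sigma-\sigma_*|\},\qquad \cG'=\{\tau\le\Lambda/3+2|\sigma-\sigma_*|\}.
\]
Outside $\cG$, \eqref{beta} gives $\Im\beta\ge\max(|\beta|/2,1/5)$. Also $|p\Im\cA|\le C|\beta|$. By Proposition \ref{p:X},
\[
|\cX|\le C\exp\bigl(-(\cL-C)\Im\beta\bigr)<1,
\]
so there is no QNF outside $\cG$.

In $\cG'$ we have $\Im\beta\le\frac25+3|\Re\beta|$. Stirling's formula then gives $|\Gamma(\frac12+i\beta)|\asymp|(i\beta/e)^{i\beta}|$. By \eqref{Psi2} and \eqref{X},
\[
\cX=e^{i\pi(1+\nu)-2i\tilde\Psi},\qquad \tilde\Psi=\Psi+O(\eps),
\]
with $\tilde\Psi$ holomorphic. The QNFs are the points where $\tilde\Psi\in\pi(N_0+\mathbb Z)$. Differentiate \eqref{Psi2}, using \eqref{beta} and $(\Gamma'/\Gamma)(\frac12+i\beta)=\log(1+|\beta|)+O(1)$. Together with Cauchy's estimates, this gives in $\cG$
\[
\Psi'=\frac{\cL}{2\Lambda}+O(1),\qquad \Psi''=O(1),\qquad \tilde\Psi'=\Psi'+O(\eps).
\]
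On the real axis, \eqref{ImPsi} and \eqref{modX} give
\[
\Im\tilde\Psi=(1+O(1/p))\Im\Psi,\qquad 0<\Im\Psi\le C(1+|\sigma-\sigma_*|).
\]

Fix $\sigma$. On the vertical segment in $\cG$ below $\sigma$, the quantity $\cL$ varies by $O(1)$, and $\Im\tilde\Psi$ decreases at the rate $\Re\tilde\Psi'\asymp\cL$. As $\cL$ is large, $\Im\tilde\Psi$ vanishes exactly once, at the depth $\tilde\tau(\sigma)$ determined by
\[
\int_0^{\tilde\tau}\Re\tilde\Psi'(\sigma-it)\,dt=\Im\tilde\Psi(\sigma).
\]
The same argument for $\Psi$ defines $\tau^\flat$ and proves \eqref{tauflat}. Comparing the two equations gives $\tilde\tau=\tau^\flat(1+O(\eps))$. Since $\tilde\Psi=\Psi+O(\eps)$, we also have $\tilde\tau-\tau^\flat=O(\eps/\cL)$.

Along its arc, $\tilde\Psi$ is real with $\sigma$-derivative $|\tilde\Psi'|^2/\Re\tilde\Psi'\asymp\cL$, and likewise for $\Psi$. At equal $\sigma$, the values on the two arcs differ by $O(\eps)$. So the solutions of $\tilde\Psi=\pi N_n$ and $\Psi=\pi N_n$ correspond, and their real parts differ by $O(\eps)$. The zeros of $\cX-1$ are simple because $\tilde\Psi'\ne0$.

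It remains to see that $\log\tau^\flat$ is Lipschitz. We have $(\tau^\flat)'=\Im\Psi'/\Re\Psi'$, evaluated on the arc. By \eqref{ImPsi}, $\Im\Psi'(\sigma)=O(\Im\Psi(\sigma))=O(\cL\tau^\flat)$. Since $\Psi''=O(1)$, the same bound holds on the arc, and so $(\tau^\flat)'=O(\tau^\flat)$.
\end{proof}

\subsection{Proof of parts (a)--(c)}
Take $\delta$ from Proposition \ref{p:top}. Choose $\delta'$ and $\theta$ so small that the conditions $|\Re E-E_*|\le2\delta'$, $|\arg\omega|\le\theta$ imply $|\sigma-\sigma_*|\le\delta p/2$ and $|\tau|\le\delta p$. Then decrease $\theta$ and choose $R$ as required in Section 3.

On the discs of Section \ref{s:well}, Stirling's formula and Cauchy's estimates give $\Psi=pA+O(1/p)$ and $\Psi'=T+O(1/p)$. By \eqref{ImPsi}, the arc exists there, $\Psi$ increases along it, and
\[
\tau^\flat=\frac{e^{-2pB}}{4T}(1+O(1/p)).
\]
At its left end $\Psi=\pi N_0/2+o(1)$, so all $n\ge0$ occur. Moreover $\Re\omega^\flat_{n,\ell}$ is within $O(1/p)$ of the solution of $N=N_n$. For $E-1\ge c_0/p$ we have $B'(E)=-\frac12\int_{z_A}^{z_B}(V-E)^{-1/2}dz=O(\log p)$. Proposition \ref{p:well} therefore implies \eqref{main} in its range.

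In the remaining range $n\asymp p$, so $g_n=1+O(1/p)$, and Proposition \ref{p:top} gives \eqref{main}. Where both propositions apply they produce the same QNF, by the uniqueness in Proposition \ref{p:well}. The $\omega_{n,\ell}$ are distinct, because the real parts of the $\omega^\flat_{n,\ell}$ are at least $c/\log p$ apart. This proves (a).

Part (b) follows from Propositions \ref{p:above}, \ref{p:well} and \ref{p:top}, according to the value of $\Re E$. In (c), formula \eqref{gamow} is Proposition \ref{p:well}, in which $\delta'$ was arbitrary. Formula \eqref{top} follows from \eqref{tauflat} and \eqref{beta}. \qed

\section{Low lying modes and counting}

\subsection{Proof of \eqref{low}}
In the variable $x$ we have $B=\int F^{-1}\sqrt{F-E}\,dx$, taken between the turning points. Put $\mathcal B=B/\sqrt E$, so that $pB=\sigma\mathcal B$ at $E=\sigma^2/p^2$, and $\mathcal B(1)=B_0$. Differentiating,
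\[
\mathcal B'(E)=-\frac1{2E^{3/2}}\int\frac{dx}{\sqrt{F-E}}<0 .
\]
Let $h=E-1\to0$, and split the integral at $x_1=h^{1/3}$. The first part is $\log(2x_1/\sqrt h)+o(1)$. The second is
\[
\int_{x_1}^{\mu^{-1/(d-2)}}\frac{dx}{x\sqrt{1-\mu x^{d-2}}}+o(1)=\frac12\log K-\log x_1+o(1).
\]
The sum is $\frac12\log(4K/h)+o(1)$, and integration gives
\begin{equation}\label{Bexp}
\mathcal B(1+h)=B_0-\frac h4\Bigl(\log\frac{4eK}h+o(1)\Bigr).
\end{equation}
For fixed $n$, \eqref{gamow} and Lemma \ref{l:well} give $\sigma h=4N_n+O(\eps)$ and $T\to\pi/2$. Hence
\[
e^{-2pB}=e^{-2B_0\sigma}(eK\sigma/N_n)^{2N_n}(1+o(1)).
\]
Substituting in \eqref{gamow} gives \eqref{low}. \qed

\subsection{Proof of \eqref{shift}}
We compare with pure AdS in the variable $x$, where the black hole first enters through $\mu x^d$. Equation \eqref{ode} reads $\mathcal P_\mu u=\omega^2u/F$, with
\[
\mathcal P_\mu=-\partial_xF\partial_x+p^2-\frac14+\frac{\nu^2-1/4}{x^2}+\frac{\mu(d-1)^2}4x^{d-2}.
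\]
Let $F_0=1+x^2$ and $\omega_0=p+2n+1+\nu=\ell+2n+\nu+d/2$. The equation $\mathcal P_0v=\omega_0^2v/F_0$ has the exact solution
\[
v=(p^{1/2}x)^{1/2+\nu}F_0^{-(p+1+\nu)/2}\,{}_2F_1\bigl(-n,\,n+p+1+\nu;\,1+\nu;\,x^2/F_0\bigr).
\]
Let $u$ be the mode of frequency $\omega=\omega_{n,\ell}$. We integrate along the contour $x=x(Z(p^{-1/2}y))$, $0\le y\le y_1$, of Section \ref{s:well}. On it, $dx/dy=p^{-1/2}(1+O(p^{-1/2}(1+y)))$. Put
\[
M_n=y^{1/2+\nu}e^{-y^2/2}{}_1F_1(-n,1+\nu,y^2),\qquad \mathcal E=y^{1/2+\nu}e^{-y^2/4}.
\]
Here $\eps=p^{-1/2}$ and $N=N_n+O(\eps)$. So \eqref{decay}, together with \eqref{volt} for $y\le y_0$, shows that $u=M_n+O(p^{-1/2}\mathcal E)$ after normalization. If the constant $\zeta_1$ is small, the formula for $v$ gives $v=M_n+O(p^{-1/2}\mathcal E)$, and $(x\partial_x)^jv=O(\mathcal E)$ for $j=1,2$.

Apply Green's identity to $u$ and $v$. The boundary term at $0$ vanishes, since both functions are multiples of $x^{1/2+\nu}(1+O(x^2))$. The term at $y_1$ is $O(e^{-cp})$. Thus
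\begin{multline*}
(\omega^2-\omega_0^2)\int\frac{uv}F\,dx=-\mu\omega_0^2\int\frac{x^duv}{FF_0}\,dx\\
+\mu\int u\Bigl((x^dv_x)_x+\frac{(d-1)^2}4x^{d-2}v\Bigr)dx+O(e^{-cp}).
\end{multline*}
The second integral on the right is smaller than the first term by a factor $O(1/p)$. We obtain
\[
\omega^2-\omega_0^2=-\mu\,p^{2-d/2}\,\frac{\int_0^\infty y^dM_n^2\,dy}{\int_0^\infty M_n^2\,dy}\,\bigl(1+O(p^{-1/2})\bigr).
\]
Since $M_n$ is a multiple of $y^{1/2+\nu}e^{-y^2/2}L_n^{(\nu)}(y^2)$, the quotient is $2\alpha_n$. Dividing by $\omega+\omega_0=2p+O(1)$ proves \eqref{shift}, and completes the proof of the Main Theorem. \qed

\subsection{Proof of the Corollary}
QNFs outside the sector have $\tau\ge c\sigma$, so by (b) it suffices to consider the $\omega_{n,\ell}$. For $n=0$, \eqref{low} gives the stated limit. Let $n\ge1$. If $\sigma\ge\sigma_*$, then $\tau\ge c/\log p$ by \eqref{tauflat}. If $\sigma<\sigma_*$, then $\tau\ge ce^{-2\sigma\mathcal B}/\log p$ by \eqref{gamow} and \eqref{tauflat}, and $\sigma(\sigma^2/p^2-1)\ge4N_0+2$ for large $\sigma$. As $\mathcal B$ is decreasing, \eqref{Bexp} gives
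\[
\tau\ge c\,\sigma^{2+\nu}e^{-2B_0\sigma}/\log\sigma .
\]
This proves the first assertion.

For the second, note that $\tau\to0$ uniformly for modes with $\sigma\le\sigma_*$. In that range $\Psi=pA(\sigma^2/p^2)+O(1)$ on the arc. Modes with $\sigma>\sigma_*$ and $\tau\le\tau_0$ have $\sigma-\sigma_*=O(\log p)$ by \eqref{tauflat}, so there are $O(\log^2p)$ of them for each $\ell$. Each large $p\le s$ therefore contributes
\[
\frac p\pi A\bigl(\min(s^2/p^2,E_*)\bigr)+O(\log^2s)
\]
frequencies. Each has multiplicity $2p^{d-2}/(d-2)!+O(p^{d-3})$. Summing over $\ell$ gives a Riemann sum for the stated integral. The integrand has bounded variation, so the error is $O(s^{d-1}\log^2s)$. \qed

\end{document}
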